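\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\PL}{\Pi^L}
\newcommand{\PR}{\Pi^R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\Proof}{\noindent{\em Proof}\,:\ }
\newcommand{\qed}{\hfill{\it Q.e.d.}\medskip}

\begin{document}

\title{\bf $C^*$-Weak Hopf Algebras\\
A Short Route to the Haar Measure\\ and the Canonical Grouplike Element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, from the axioms, of the theorem of B\"ohm, Nill and
Szlach\'anyi that a $C^*$-weak Hopf algebra has a unique Haar measure $h$,
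that its dual is a $C^*$-weak Hopf algebra, and that the square of its
antipode is implemented by a canonical positive grouplike element
$g=g_Lg_R^{-1}$. The element $h$ is the support projection of the counit.
The rest is read off from the two partial traces $p$ and $q$ of the
projection $\Delta(h)$; in particular $g=(pq^{-1})^{1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Weak Hopf algebras \cite{BSz,BNS} generalize finite dimensional Hopf
algebras by allowing $\Delta(1)\neq1\ot1$. Their use in operator algebras
rests on the main theorem of B\"ohm, Nill and Szlach\'anyi \cite{BNS}, which
has two parts.
\begin{description}
\item[I.] A $C^*$-weak Hopf algebra $A$ contains a unique Haar integral $h$.
It is a faithful positive functional on the dual $\hat A$, so that $\hat A$
is again a $C^*$-weak Hopf algebra \cite[Theorem 4.5]{BNS}.
\item[II.] There is a canonical positive grouplike element $g\in A$ which
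implements $S^2$ and the modular automorphism of $h$, and which factorizes
as $g_Lg_R^{-1}$ with $g_L\in A^L$ and $g_R\in A^R$
\cite[Propositions 4.4 and 4.9, Lemma 4.12]{BNS}.
\end{description}
The purpose of this paper is to prove both parts in full by a simpler method.

The original proof begins with $g$. It shows that the antipode is
invertible, compares it with a transposition of matrices, and extracts $g$
from a polar decomposition. From $g$ it builds a twisted trace on $A$, which
is recognized as a left integral by a formula from the theory of weak Hopf
modules. The duality theorem for non-degenerate integrals and a lemma on
q-traces then produce $h$. The survey \cite[Section 7]{NV2} follows the same
route, and we know of no shorter complete proof in the literature. A different
approach to special integrals, through matrix product operators, is developed
for cosemisimple weak Hopf algebras in \cite{MPO}.

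We go in the opposite direction and begin with $h$. The kernels of the two
counital maps are one-sided ideals, and they are adjoint to each other. One
projection therefore complements both of them, and this projection is the
Haar integral. Its coproduct is a projection too, so the partial traces
\[
p=(\id\ot\tr)\Delta(h),\qquad q=(\tr\ot\id)\Delta(h)
\]
are positive at no cost. They give the Haar scalar product and the element
$g$ by explicit formulae. Weak Hopf modules, dual pairs of integrals,
q-traces and the preliminary construction of $g$ are not needed. Even the
invertibility of $S$ comes out as a consequence.

Several ingredients have predecessors. The identities of Section 2 and Lemma
\ref{slide} are standard and are found in \cite{BNS}; we prove them so that
no result on weak Hopf algebras is assumed. Splitting off the kernel of one
counital map by an idempotent is the method of the Maschke theorem
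\cite[Theorem 3.13]{BNS}. Formulae for $h$ and $\Delta(h)$ in matrix units
were announced in \cite{BSz}. For involutive antipodes, Nikshych and Vainerman
\cite{NV1} obtain the Haar projection from the counit. The idea of deriving
the Haar functionals and the implementation of $S^2$ from the separability
idempotent $\Delta(h)$ is Van Daele's, for finite and discrete quantum groups
\cite{VD1,VD2,VD3}; see \cite{ZY} for weak multiplier Hopf algebras. Our
Section 3 adapts it. What we add is the direct construction of $h$ for an
arbitrary antipode, and the deduction of I and II from $p$ and $q$.

In Section 2 we recall the axioms and derive the few identities we need.
Section 3 studies the coproduct of an integral over an arbitrary field.
Section 4 proves I and II, as Theorems \ref{haar} and \ref{grouplike}. The
Appendix, on which nothing else depends, obtains by the same method the
criterion \cite[Theorem 3.27]{BNS} for Haar integrals over algebraically
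closed fields.

\section{The Calculus of Weak Hopf Algebras}

\subsection{The axioms and their symmetries}

We write $\Delta(x)=x_1\ot x_2$, with summation understood, and
$1'_1\ot1'_2$ for a second copy of $\Delta(1)$.

\begin{defi}
A {\em weak Hopf algebra} (WHA) over a field $K$ is a finite dimensional
unital algebra $A$ with a coalgebra structure $(\Delta,\eps)$ and a linear
map $S\colon A\to A$ such that, for all $x,y,z\in A$,
\begin{gather}
\Delta(xy)=\Delta(x)\Delta(y),\tag{A1}\\
\eps(xyz)=\eps(xy_1)\eps(y_2z)=\eps(xy_2)\eps(y_1z),\tag{A2}\\
1_1\ot1_2\ot1_3=1_1\ot1_21'_1\ot1'_2=1_1\ot1'_11_2\ot1'_2,\tag{A3}\\
x_1S(x_2)=\PL(x),\quad S(x_1)x_2=\PR(x),\quad S(x_1)x_2S(x_3)=S(x),\tag{A4}
\end{gather}
where $\PL(x):=\eps(1_1x)1_2$ and $\PR(x):=1_1\eps(x1_2)$. We put
$A^L:=\PL(A)$ and $A^R:=\PR(A)$.
\end{defi}

The axioms have two symmetries. Transposition exchanges (A2) with (A3) and
preserves (A1) and (A4). Hence the dual space $\hat A$ is a WHA, and its maps
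$\hat S,\hat\Pi^L,\hat\Pi^R$ are the transposes of $S,\PL,\PR$. Reversing
both the product and the coproduct also gives a WHA, the {\em mirror image}
of $A$. It has the same antipode, while $\PL$ and $\PR$ are interchanged. Of
two statements that are mirror images of each other we prove only one.

\subsection{The counital maps}

\begin{lem}\label{counital}
The maps $\PL$ and $\PR$ are idempotent, they fix $1$, and
\begin{equation}\label{ker}
\Ker\PL=\{x\mid\eps(Ax)=0\},\qquad \Ker\PR=\{x\mid\eps(xA)=0\}.
\end{equation}
For all $x\in A$,
\begin{equation}\label{pi}
\PR(x_1)\ot x_2=1_1\ot x1_2 .
\end{equation}
The spaces $A^L$ and $A^R$ are unital subalgebras, characterized by
\begin{equation}\label{base}
\begin{aligned}
y\in A^L&\iff\Delta(y)=(y\ot1)\Delta(1)=\Delta(1)(y\ot1),\\
y\in A^R&\iff\Delta(y)=(1\ot y)\Delta(1)=\Delta(1)(1\ot y).
\end{aligned}
\end{equation}
\end{lem}

\Proof Axiom (A2) with middle factor $1$ says $\eps(yx)=\eps(y\PL(x))$. With
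the definition of $\PL$ this gives (\ref{ker}), and then
$x-\PL(x)\in\Ker\PL$. The counit property gives $\PL(1)=1$. Next,
$\Delta(x)=\Delta(x)\Delta(1)$ and (A3) give
\[
\PR(x_1)\ot x_2=1_1\ot\eps(x_11'_11_2)x_21'_2
=1_1\ot\eps(x_11_2)x_21_3=1_1\ot x1_2 .
\]
If $y=\PL(x)$, then $\Delta(y)=\eps(1_1x)1_2\ot1_3$, and the two forms of
(A3) give the two expressions in (\ref{base}). For the converse apply
$\eps\ot\id$ to $\Delta(y)=1_1y\ot1_2$. The conditions in (\ref{base}) are
stable under products.\qed

\subsection{The antipode}

\begin{lem}\label{anti}
$\Delta(S(x))=S(x_2)\ot S(x_1)$ and $S(xy)=S(y)S(x)$ for all $x,y\in A$.
\end{lem}

\Proof Put $F(x)=S(x_2)\ot S(x_1)$, and let $\diamond$ denote the convolution
product of linear maps $A\to A\ot A$. We claim that
\begin{equation}\label{conv}
F\diamond\Delta=\Delta\circ\PR,\qquad\Delta\diamond F=\Delta\circ\PL,\qquad
F\diamond\Delta\diamond F=F .
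\end{equation}
By (\ref{pi}) and (\ref{base}),
\[
(F\diamond\Delta)(x)=\PR(x_2)\ot S(x_1)x_3=1_1\ot S(x_1)x_21_2
=\Delta(\PR(x)).
\]
The second equation is the mirror image of the first. Axiom (A2) gives
$\PL(x_1)\ot\PR(x_2)=\PL(x_2)\ot\PR(x_1)$, whence
\begin{align*}
(F\diamond\Delta\diamond F)(x)&=\PR(x_2)S(x_4)\ot S(x_1)\PL(x_3)\\
&=\PR(x_3)S(x_4)\ot S(x_1)\PL(x_2)=F(x).
\end{align*}
By (A1) and (A4) the map $G=\Delta\circ S$ also satisfies (\ref{conv}).
Therefore
$F=F\diamond\Delta\diamond F=F\diamond\Delta\diamond G
=G\diamond\Delta\diamond G=G$.
This is the first assertion. The second is the transpose of the first for
$\hat A$.\qed

Units and counits are unique. So whenever $S$ is bijective it is an
isomorphism of $A$ onto its mirror image.

\section{The Coproduct of an Integral}

\subsection{Haar integrals}

\begin{defi}
An element $h\in A$ is a {\em two-sided integral} if $xh=\PL(x)h$ and
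$hx=h\PR(x)$ for all $x\in A$, equivalently if $(\Ker\PL)h=0=h(\Ker\PR)$. It
is a {\em Haar integral}, or a {\em Haar measure} on $\hat A$, if in addition
$\PL(h)=\PR(h)=1$.
\end{defi}

Both notions are mirror symmetric. There is at most one Haar integral, since
for any two of them
\begin{equation}\label{unique}
h'=\PL(h)h'=hh'=h\PR(h')=h .
\end{equation}

\begin{lem}\label{slide}
If $h$ is a two-sided integral then, for all $x\in A$,
\begin{equation}\label{move}
h_1\ot xh_2=S(x)h_1\ot h_2,\qquad h_1x\ot h_2=h_1\ot h_2S(x).
\end{equation}
\end{lem}

\Proof Use in turn (\ref{pi}), the integral property, (\ref{base}) and (A4):
\[
h_1\ot xh_2=(S(x_1)\ot1)\Delta(x_2h)=S(x_1)\PL(x_2)h_1\ot h_2
=S(x)h_1\ot h_2 .
\]
The second identity is the mirror image of the first.\qed

\begin{lem}\label{full}
Suppose that $A$ has a Haar integral $h$. Then $h$ is non-degenerate, that
is, $V:=\{\varphi(h_1)h_2\mid\varphi\in\hat A\}$ is all of $A$. Moreover $S$
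is bijective and $S(h)=h$.
\end{lem}

\Proof By (\ref{move}), $x\,\varphi(h_1)h_2=\varphi(S(x)h_1)h_2$. So $V$ is a
left ideal. It contains $S(h_1)h_2=1$, because $\Delta(h)\in A\ot V$. Hence
$V=A$. The same formula shows that $S(x)=0$ implies $xV=0$, so $S$ is
bijective. Being an isomorphism onto the mirror image, $S$ maps $h$ to a Haar
integral, and $S(h)=h$ by (\ref{unique}).\qed

\subsection{The two partial traces}

In this subsection $A=\bigoplus_rM_{n_r}(K)$ as an algebra, and $S$ is
bijective. Let $e_r$ be the unit and $\tr_r$ the matrix trace of the $r$-th
block, and put $\tr=\sum_r\tr_r$. For central $c$ we write $c=\sum_rc_re_r$.
If $u$ runs over all matrix units of $A$ and $u^t$ is the transposed unit,
then
\begin{equation}\label{units}
x=\sum_u\tr(xu)\,u^t,\qquad\sum_uu^txu=\sum_r\tr_r(x)\,e_r .
\end{equation}
We have $\tr\circ S=\tr$, because an anti-automorphism permutes the rank one
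idempotents, and these span $A$.

\begin{lem}\label{traces}
Let $h$ be a two-sided integral and put $p:=h_1\tr(h_2)$, $q:=\tr(h_1)h_2$.
Then, for all $x\in A$,
\begin{gather}
\tr(xh_2)h_1=S(x)p,\qquad\tr(xh_1)h_2=qS(x),\label{slice}\\
px=S^2(x)p,\qquad xq=qS^2(x),\label{inner}\\
S(h_1)\ot h_2=\sum_uu^t\ot qu .\label{coph}
\end{gather}
If $h$ is a Haar integral, then $p$ and $q$ are invertible, $S$ interchanges
them, and $\tr_r(p)=\tr_r(q)=1$ for every $r$.
\end{lem}

\Proof Applying $\id\ot\tr$ and $\tr\ot\id$ to the two identities
(\ref{move}) gives (\ref{slice}). Hence $xq=\tr(S(x)h_1)h_2=qS^2(x)$. Further,
\[
\tr(S(h_1)u)\,h_2=\tr(S^{-1}(u)h_1)\,h_2=qu ,
\]
which is (\ref{coph}) by (\ref{units}).

Let $h$ be a Haar integral. By (\ref{slice}) and Lemma \ref{full},
$qA=V=A$, so $q$ is invertible. Multiplying the two tensor factors of
(\ref{coph}) gives $1=\sum_r\tr_r(q)e_r$. Finally,
$S(q)=\tr(S(h_1))S(h_2)=(\id\ot\tr)\Delta(S(h))=p$. The remaining statements
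are mirror images.\qed

\section{The $C^*$-Case}

\begin{defi}
A {\em $C^*$-WHA} is a WHA over $\mathbb C$ which is a $C^*$-algebra and
satisfies $\Delta(x^*)=\Delta(x)^*$ for all $x$.
\end{defi}

A finite dimensional $C^*$-algebra is a direct sum of matrix algebras, with
$u^t=u^*$, and each of its left ideals is generated by a projection. No other
structure theory will be used.

\subsection{The Haar measure and the dual}

\begin{thm}\label{haar}
Let $A$ be a $C^*$-WHA.
\begin{description}
\item[i)] $A$ has a unique Haar integral $h$. It is non-degenerate, and
$h=h^*=h^2=S(h)$.
\item[ii)] The formula $\varphi^*(x):=\overline{\varphi(S(x)^*)}$ makes
$\hat A$ a $^*$-algebra with a $^*$-preserving coproduct, and
\[
(\varphi,\psi):=\langle\varphi^*\psi,h\rangle
\]
is a scalar product on $\hat A$ for which left multiplication is a faithful
$^*$-representation. Thus $\hat A$ is a $C^*$-WHA.
\end{description}
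\end{thm}

\Proof {\bf i)} The functional $x\mapsto\overline{\eps(x^*)}$ is a counit, so
it equals $\eps$. By (\ref{ker}), $\Ker\PL$ is therefore a left ideal whose
adjoint is $\Ker\PR$. So there is a projection $h$ with
\[
\Ker\PL=A(1-h),\qquad\Ker\PR=(1-h)A .
\]
Then $(\Ker\PL)h=0=h(\Ker\PR)$ and $\PL(1-h)=0=\PR(1-h)$, which says that $h$
is a Haar integral. The rest is (\ref{unique}) and Lemma \ref{full}.

{\bf ii)} Take the adjoint of the first identity in (\ref{move}) and then use
the second:
\[
h_1\ot h_2x^*=h_1S(x)^*\ot h_2=h_1\ot h_2S(S(x)^*).
\]
Since $S(h_1)h_2=1$, it follows that
\begin{equation}\label{star}
S(S(x)^*)=x^* .
\end{equation}
By this and Lemma \ref{anti}, the antilinear map $x\mapsto S(x)^*$ is
involutive, multiplicative and anticomultiplicative. Hence
$\varphi\mapsto\varphi^*$ is involutive, comultiplicative and
antimultiplicative.

The partial traces $p$ and $q$ of the projection $\Delta(h)$ are positive,
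and they are invertible by Lemma \ref{traces}. Write $\varphi=\tr(a\,\cdot)$
and $\psi=\tr(b\,\cdot)$. Then (\ref{coph}) and (\ref{units}) give
\[
(\varphi,\psi)=\sum_u\overline{\varphi(u)}\,\psi(qu)
=\sum_u\tr(a^*u^t)\tr(bqu)=\tr(bqa^*),
\]
which is positive definite. Clearly
$(\xi\varphi,\psi)=(\varphi,\xi^*\psi)$, and left multiplication is faithful
because $\hat A$ has a unit.\qed

The theorem can now be applied to $\hat A$. By (\ref{star}), the involution it
induces on the bidual $A$ is the original one. So the Haar integral
$\hat h\in\hat A$ is a faithful positive functional on $A$ with
$\hat h\circ S=\hat h$. Equivalently,
\begin{equation}\label{k}
\hat h=\tr(k\,\cdot),\qquad k\ \mbox{positive and invertible},\qquad S(k)=k .
\end{equation}

\subsection{The canonical grouplike element and its factors}

We use the arrows $\varphi\la x=x_1\varphi(x_2)$ and
$x\ra\varphi=\varphi(x_1)x_2$.

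\begin{thm}\label{grouplike}
Let $A$ be a $C^*$-WHA.
\begin{description}
\item[i)] There is a positive invertible $g\in A$ such that $S^2(x)=gxg^{-1}$
for all $x\in A$ and
\begin{gather}
\tr_r(g)=\tr_r(g^{-1})\quad\mbox{for all }r,\label{balanced}\\
h_2\ot h_1=h_1\ot gh_2g .\label{modular}
\end{gather}
Either of (\ref{balanced}) and (\ref{modular}) determines $g$ among the
positive invertible elements implementing $S^2$.
\item[ii)] The elements $\hat h\la h$ and $h\ra\hat h$ are positive and
invertible. Their square roots $g_L$ and $g_R$ lie in $A^L$ and $A^R$
respectively, they commute, $S$ interchanges them, and $g=g_Lg_R^{-1}$.
\item[iii)] The element $g$ is grouplike: $S(g)=g^{-1}$ and
$\Delta(g)=(g\ot g)\Delta(1)=\Delta(1)(g\ot g)$.
\end{description}
\end{thm}

\Proof {\bf i)} By (\ref{inner}), $xqp=qS^2(x)p=qpx$. So $qp$ is central, and
therefore $p$ and $q$ commute. Put
\[
c:=(pq)^{1/2},\qquad g:=c^{-1}p=cq^{-1}=(pq^{-1})^{1/2}.
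\]
As $c$ is central, $g$ implements $S^2$ by (\ref{inner}). Both sides of
(\ref{balanced}) equal $c_r^{-1}$, since $\tr_r(p)=\tr_r(q)=1$. By
(\ref{slice}),
\[
\tr(xh_2)\,h_1=S(x)p=\tr(xh_1)\,q^{-1}h_2p=\tr(xh_1)\,gh_2g
\]
for all $x$, which is (\ref{modular}).

Any positive invertible element implementing $S^2$ has the form $zg$, with
$z$ central, positive and invertible. If $zg$ satisfies (\ref{balanced}), then
$z_r=z_r^{-1}$ for all $r$. If it satisfies (\ref{modular}), then
$h_1\ot z^2h_2=h_1\ot h_2$, so $z^2=1$ by non-degeneracy. In both cases $z=1$.

{\bf ii)} By (\ref{k}) and (\ref{inner}), $k$ commutes with $p$ and $q$. By
(\ref{slice}),
\[
\hat h\la h=kp,\qquad h\ra\hat h=kq .
\]
These are commuting positive invertible elements, $S$ interchanges them, and
$g_Lg_R^{-1}=(pq^{-1})^{1/2}=g$. Since $\hat h$ is an integral,
\[
\langle\varphi,\hat h\la h\rangle=\langle\varphi\hat h,h\rangle
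=\langle\hat\Pi^L(\varphi)\hat h,h\rangle
=\langle\varphi,\PL(\hat h\la h)\rangle
\]
for all $\varphi\in\hat A$. So $kp\in A^L$, and by mirror symmetry
$kq\in A^R$. Choose a polynomial $f$ which agrees with the square root on the
spectra of $kp$ and $kq$. Then $g_L=f(kp)\in A^L$ and $g_R=f(kq)\in A^R$, and
$S$ interchanges them.

{\bf iii)} By {\bf ii)}, $S(g)=g_L^{-1}g_R=g^{-1}$. For $y\in A^L$ we have
$y_1\ot y_2\ot y_3=1_1y\ot1_2\ot1_3$ by (\ref{base}). Using (\ref{pi}) twice,
\[
(1\ot y)\Delta(1)=S(y_1)y_2\ot y_3=S(y)S(1_1)1_2\ot1_3=(S(y)\ot1)\Delta(1).
\]
Taking $y=g_L$, and noting that $g_R^{-1}\in A^R$, we get
\[
(g\ot g)\Delta(1)=(gg_R\ot g_R^{-1})\Delta(1)=(g_L\ot g_R^{-1})\Delta(1)
=\Delta(g),
\]
where the last step is (\ref{base}). The other equality is the adjoint of
this one.\qed

The modular data of $\hat h$ (cf.\ \cite[Proposition 4.14]{BNS}) can now be
read off. Since $g_Lg_R=ck$ and $c_r^{-1}=\tr_r(g)$, formula (\ref{k}) becomes
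$\hat h(x)=\sum_r\tr_r(g)\tr_r(g_Lg_Rx)$. In particular
$\hat h(xy)=\hat h(y\theta(x))$, where $\theta$ is conjugation by $g_Lg_R$.

\appendix
\section{Appendix: Algebraically Closed Fields}

Without a $C^*$-structure the support projection is not available, but Lemma
\ref{traces} still decides when a Haar integral exists. We use Wedderburn's
theorem and the following standard fact \cite[Chapter 10]{Pierce}. A finite
dimensional algebra is semisimple if it has a separability element, that is,
an element $\sum a_i\ot b_i$ with $\sum a_ib_i=1$ and
$\sum xa_i\ot b_i=\sum a_i\ot b_ix$ for all $x$.

\begin{thm}
A WHA $A$ over an algebraically closed field has a Haar integral if and only
if it is semisimple and there is an invertible $g\in A$ with
$S^2(x)=gxg^{-1}$ for all $x$ and $\tr_r(g^{-1})\neq0$ for all $r$.
\end{thm}

\Proof {\em Necessity}\,: By Lemma \ref{full}, $S$ is bijective. By
(\ref{move}), $S(h_1)\ot h_2$ is then a separability element, so $A$ is
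semisimple. By Lemma \ref{traces} we may take $g=q^{-1}$.

{\em Sufficiency}\,: Here $S$ is bijective because $S^2$ is. Write
$\eps=\tr(w\,\cdot)$. As $\eps$ and $\tr$ are $S$-invariant, $S(w)=w$, so $w$
commutes with $g$. By (\ref{ker}),
\[
\Ker\PL=\{x\mid xw=0\},\qquad\Ker\PR=\{x\mid wx=0\}.
\]
Hence $j:=wg^{-1}=g^{-1}w$ is a two-sided integral. Apply Lemma \ref{traces}
to $j$. By (\ref{inner}), $q=cg^{-1}$ with $c$ central. Applying $\eps\ot\id$
to (\ref{coph}) gives $j=qw=cj$, so $c_r=1$ whenever $e_rw\neq0$. Multiplying
the tensor factors of (\ref{coph}) gives
\[
z:=\PR(j)=\sum_rc_r\tr_r(g^{-1})\,e_r .
\]
Thus $z\in A^R$ is central, and $z_r\neq0$ whenever $e_rw\neq0$. If $y\in A^R$
and $zy=0$, it follows that $wy=0$, and so $y=\PR(y)=0$. Therefore $z$ is
invertible in $A^R$.

Now $h:=jz^{-1}$ is a two-sided integral, and $\PR(h)=S(j_1)j_2z^{-1}=1$ by
(\ref{base}). Consequently $S(h)$ is a two-sided integral with $\PL(S(h))=1$,
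and
\[
h=\PL(S(h))h=S(h)h=S(h)\PR(h)=S(h).
\]
So $\PL(h)=1$ as well, and $h$ is a Haar integral.\qed

\end{document}
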